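# A short proof of intrinsic flat stability for the rotationally symmetric positive mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Sormani proved that a rotationally symmetric manifold with nonnegative scalar curvature, no closed interior minimal hypersurfaces and small ADM mass is close to Euclidean space in the intrinsic flat sense. We give a short proof from the definitions, with an explicit bound. Instead of cutting the gravity well out of the manifold, we attach a segment to Euclidean space. The two distance functions are then uniformly close everywhere, and linear interpolation between them gives the filling.

## 1. The theorem

For $m\ge3$, let $\mathrm{RotSym}_m$ be the class of complete rotationally symmetric Riemannian $m$-manifolds with nonnegative scalar curvature and no closed interior minimal hypersurfaces, whose boundary is empty or a stable minimal hypersurface. Let $\Sigma_0$ denote the symmetric sphere of area $A_0$, in such a manifold or in $\mathbb E^m$. Let $T_D(\Sigma_0)$ be its tubular neighborhood of radius $D$.

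**Theorem 1** (Lee–Sormani [LS]). *Given $\epsilon,D,A_0>0$ and $m\ge3$, there is $\delta>0$ such that every $M\in\mathrm{RotSym}_m$ with $\mathrm m_{\rm ADM}(M)<\delta$ satisfies*
$$d_{\mathcal F}\big(T_D(\Sigma_0)\subset M,\ T_D(\Sigma_0)\subset\mathbb E^m\big)<\epsilon .$$

Write $X\subset M$ and $Y\subset\mathbb E^m$ for the two closed tubes. They may be given either their own length metrics or the distances restricted from $M$ and $\mathbb E^m$. We treat both conventions at once.

Let $(S,g_S)$ be the unit $(m-1)$-sphere and $\omega$ its area. Define $r_0$ by $A_0=\omega r_0^{m-1}$, and put $R=r_0+D$. We prove the following explicit form of Theorem 1.

**Theorem 2.** *Let $M\in\mathrm{RotSym}_m$ and $0<a\le r_0/2$, and suppose that $2\,\mathrm m_{\rm ADM}(M)\le a^{m-2}$. Put*
$$\eta=2a+2\int_{2a}^{R}(a/r)^{m-2}\,dr .$$
*Then*
$$d_{\mathcal F}(X,Y)\le 2^{(m+3)/2}\,\pi\omega\,(D+1)R^{m-1}\,\eta+2\omega Da^{m-1}. \tag{1}$$

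We have $\eta=2a\big(1+\log\frac R{2a}\big)$ for $m=3$, and $\eta\le3a$ for $m\ge4$. So the right side of (1) tends to $0$ with $a$. To obtain Theorem 1, choose $a$ so that it is less than $\epsilon$, and take $\delta=a^{m-2}/2$.

## 2. Earlier proofs and what is new

The difficulty is that a manifold of small mass may contain an arbitrarily deep, thin well, possibly ending at a horizon.

**Earlier proofs.** Lee and Sormani [LS] embed $M$ as a graph in $\mathbb E^{m+1}$ and cut off the well. They develop estimates for an "embedding constant", attach a strip to make the embedding preserve distances, and bound the volumes of eight regions. LeFloch and Sormani [LeS] made this argument quantitative and extended it to metrics of low regularity.

The shortest route we know in the literature also cuts off the well, and then applies the filling theorem of Lakzian and Sormani [LaS, Theorem 4.6]. Bryden, Khuri and Sormani [BKS] use it for the spacetime version of the theorem. Besides the proof of that filling theorem, this route needs a bi-Lipschitz comparison outside the well and bounds on diameters, distance distortion and discarded volumes.

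Results for graphical manifolds [HLS, AP, HLP] rest on compactness theorems for integral current spaces or on the "volume above, distance below" method [APS]. The theorems of Dong–Song [DS] and Wang–Zhang [WZ] need no symmetry, but their conclusion is different: measured Gromov–Hausdorff convergence after an excision.

**What is new.** We place both tubes on one cylinder and allow the warping functions to vanish. The proof then has three steps.

1. The warping functions differ by at most $\eta$, even inside the well.
2. Hence the distance functions differ by at most $\pi\eta$.
3. Hence straight segments of length at most $\pi\eta$, in the space of continuous functions on the cylinder, sweep out a small filling.

There is no excision, graph embedding, bi-Lipschitz comparison, gluing of an ambient space or compactness argument. No estimate or convergence theorem for $d_{\mathcal F}$ is quoted.

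The argument also gives a good rate. For fixed $m,A_0,D$ and mass $\mu\to0$, the bound (1) is $O(\mu\log(1/\mu))$ when $m=3$ and $O(\mu^{1/(m-2)})$ when $m\ge4$. For comparison, the strip in [LS, §4.4] has width at least a constant times $\mu^{1/4}$.

**Credit for the ingredients.** Hawking mass monotonicity is used as in [LS]. Warping functions are compared in arclength measured from $\Sigma_0$ in [LeS], and are extended by zero in [PTW]. Step 3 combines the Kuratowski embedding, used for filling problems by Gromov [G], with the classical homotopy formula for currents. Related estimates under bi-Lipschitz hypotheses appear in [SW, §5] and [HLS, Theorem A.1]. Deep wells rule out uniform bi-Lipschitz bounds, so it matters here that Step 3 needs only an upper Lipschitz bound and works for pseudometrics.

## 3. Definitions

**Intrinsic flat distance.** By definition [SW], $d_{\mathcal F}(X,Y)$ is the infimum of $\mathbf M(U)+\mathbf M(V)$ over all complete metric spaces $Z$, distance-preserving maps $\varphi:X\to Z$ and $\psi:Y\to Z$, and integral currents $U,V$ in $Z$ such that
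$$\varphi_\#[\![X]\!]-\psi_\#[\![Y]\!]=U+\partial V .$$
Here $\mathbf M$ is the mass of a current. We use only the following basic properties of currents [AK, SW].

- A compact oriented Riemannian manifold $N$, possibly with boundary and corners, defines by integration an integral current $[\![N]\!]$. Its mass is $\operatorname{Vol}(N)$, and $\partial[\![N]\!]=[\![\partial N]\!]$.
- Push-forward by a Lipschitz map $F$ preserves integral currents and commutes with $\partial$. For a $k$-current $T$, it satisfies $\mathbf M(F_\#T)\le\operatorname{Lip}(F)^k\,\mathbf M(T)$.

**Polar coordinates and mass.** We use the setting of [LS, §2.1], with the signed distance $s$ from $\Sigma_0$ as radial coordinate. The metric of $M$ is
$$ds^2+f(s)^2g_S,\qquad s\in[-L,\infty),\qquad f(0)=r_0,$$
and $X$ is the part of $M$ where $|s|\le D$. At $s=-L$ there is either a pole, where $f=0$, or a minimal boundary, where $f'=0$. For $s>-L$ we have $f'>0$, since a zero of $f'$ would give an interior minimal sphere and $f$ increases along the asymptotically flat end.

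The scalar curvature, Hawking mass and ADM mass are
$$\mathrm{Scal}=\frac{m-1}{f^2}\Big((m-2)(1-f'^2)-2ff''\Big),\qquad \mathrm m_H=\tfrac12f^{m-2}(1-f'^2),\qquad \mathrm m_{\rm ADM}=\lim_{s\to\infty}\mathrm m_H(s).$$
Euclidean space has the same form, with warping function $r_0+s$ on $[-r_0,\infty)$. We orient both tubes by these coordinates. The choice is immaterial, because each tube has an orientation-reversing isometry.

## 4. Proof of Theorem 2

Extend both warping functions to $\mathbb R$ by constants. That is, put
$$f(s)=f(-L)\quad\text{for }s\le-L,\qquad\qquad e(s)=\max\{r_0+s,\,0\}.$$
Geometrically, this attaches a ray at a pole, or a thin cylinder at a horizon.

### Step 1. The warping functions are close

Differentiation gives $\mathrm m_H'=f^{m-1}f'\,\mathrm{Scal}/(2(m-1))\ge0$. At a pole and at a minimal boundary alike, $2\mathrm m_H(-L)=f(-L)^{m-2}$. Therefore
$$0\le f(-L)^{m-2}\le f^{m-2}(1-f'^2)\le a^{m-2}\qquad\text{on }(-L,\infty). \tag{2}$$
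In particular $f(-L)\le a$, and $f$ is nondecreasing and $1$-Lipschitz on $\mathbb R$. Since $f(0)=r_0$, it follows that $f\ge e$ for $s\le0$ and $f\le R$ for $s\le D$. We claim that
$$|f(s)-e(s)|\le\eta\qquad\text{for all }s\le D. \tag{3}$$

If $f(s)<2a$, then $s<0$, so $0\le e(s)\le f(s)<2a\le\eta$.

If $f(s)\ge2a$, then $2a\le f\le R$ on the interval between $0$ and $s$, which therefore lies in $(-L,\infty)$. On this interval (2) gives
$$0\le1-f'\le1-f'^2\le(a/f)^{m-2}\le\tfrac12 .$$
Hence $2f'\ge1$, and so $1-f'\le2(a/f)^{m-2}f'$. Using $f(s)\ge0$ and then substituting $r=f$, we get
$$|f(s)-e(s)|\le|f(s)-(r_0+s)|=\Big|\int_0^s(1-f')\Big|\le2\int_{2a}^R(a/r)^{m-2}\,dr\le\eta .$$
This proves (3).

### Step 2. The distances are close

Let $P=[-D,D]\times S$. Put $J=[-D,D]$ if the tubes carry their own length metrics, and $J=(-\infty,D]$ if they carry the restricted distances. For $u\in\{f,e\}$ and $p,q\in P$, define the pseudometric
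$$d_u(p,q)=\inf\int_0^1\sqrt{\dot s^2+u(s)^2|\dot\theta|^2}\;dt, \tag{4}$$
where the infimum is over Lipschitz paths $(s(t),\theta(t))$ in $J\times S$ from $p$ to $q$.

On $P_f=P\cap\{s\ge-L\}$, the function $d_f$ is exactly the distance of $X$, written in polar coordinates. Indeed, replacing $s(t)$ by the nearest point of $[-L,D]$ increases neither $|\dot s|$ nor $f(s)$, so a path gains nothing by leaving that range. Likewise, on $P_e=P\cap\{s\ge-r_0\}$, the function $d_e$ is the distance of $Y$.

In (4) it suffices to use paths whose angular length $\ell=\int_0^1|\dot\theta|\,dt$ is at most $\pi$. For if $\ell>\pi$, replace $\theta$ by a shortest arc in $S$ with the same endpoints, of length $\alpha\le\pi$, traversed at speed $(\alpha/\ell)|\dot\theta(t)|$. This does not increase the integrand.

Along a path with $\ell\le\pi$, the integrals for $f$ and $e$ differ by at most $\int_0^1|f(s)-e(s)|\,|\dot\theta|\,dt$, which is at most $\pi\eta$ by (3). Taking infima gives
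$$|d_f-d_e|\le\lambda:=\pi\eta\qquad\text{on }P\times P. \tag{5}$$

### Step 3. Fill by straight segments

Give $P$ the product metric $ds^2+R^2g_S$, with distance $d_P$. Since $f,e\le R$ on $[-D,D]$, we have $d_f,d_e\le d_P$. Let $Z$ be the Banach space of continuous functions on $P$ with the supremum norm, and define
$$K_u:P\to Z,\qquad K_u(p)=d_u(p,\cdot\,).$$
The triangle inequality and evaluation at $q$ give
$$\|K_u(p)-K_u(q)\|=d_u(p,q)\le d_P(p,q). \tag{6}$$
So $K_f|_{P_f}$ and $K_e|_{P_e}$ induce distance-preserving maps $\varphi:X\to Z$ and $\psi:Y\to Z$.

The polar coordinate maps $P_f\to X$ and $P_e\to Y$ are Lipschitz, and are orientation-preserving diffeomorphisms away from a pole. Hence
$$K_{f\#}[\![P]\!]=\varphi_\#[\![X]\!]+C_f,\qquad K_{e\#}[\![P]\!]=\psi_\#[\![Y]\!]+C_e, \tag{7}$$
where $C_u=K_{u\#}[\![P\setminus P_u]\!]$. The set $P\setminus P_u$ is either empty or a cylinder of length at most $D$ on which $u\le a$. There $K_u$ is $1$-Lipschitz for the metric $ds^2+a^2g_S$, by (4) and (6). Thus
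$$\mathbf M(C_u)\le\omega Da^{m-1}. \tag{8}$$

Now define
$$H:[0,\lambda]\times P\to Z,\qquad H(t,p)=\Big(1-\frac t\lambda\Big)K_e(p)+\frac t\lambda\,K_f(p).$$
This map is $1$-Lipschitz in $p$ by (6). It is $1$-Lipschitz in $t$ because (5) says that $\|K_f(p)-K_e(p)\|\le\lambda$. So $H$ is $\sqrt2$-Lipschitz on the Riemannian product, and the integral currents
$$B=H_\#[\![\,[0,\lambda]\times P\,]\!],\qquad A=H_\#[\![\,[0,\lambda]\times\partial P\,]\!]$$
satisfy
$$\mathbf M(A)+\mathbf M(B)\le2^{(m+1)/2}\lambda\,\big(\operatorname{Vol}\partial P+\operatorname{Vol}P\big)=2^{(m+3)/2}\lambda\,\omega\,(1+D)R^{m-1}. \tag{9}$$

Pushing forward the boundary of $[0,\lambda]\times P$ gives $\partial B=K_{f\#}[\![P]\!]-K_{e\#}[\![P]\!]-A$. By (7), this reads
$$\varphi_\#[\![X]\!]-\psi_\#[\![Y]\!]=(A-C_f+C_e)+\partial B .$$
The definition of $d_{\mathcal F}$, together with (8) and (9), now gives (1). This proves Theorem 2, and with it Theorem 1. $\qquad\blacksquare$

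**Remark (where the well goes).** Suppose that $L\ge D>r_0$, so that the tube reaches into a deep well. After identifying points at distance zero, $(P,d_f)$ is $X$, and $(P,d_e)$ is the ball $Y$ with a segment of length $D-r_0$ attached at its center. By (5), these spaces are close in the Gromov–Hausdorff sense, as in the examples of [LS, §5.2]. The segment carries no $m$-dimensional current, so the intrinsic flat distance does not see it.
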